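\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\UB}{\mathit{UB}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sm}{\setminus}

\title{A Short Proof of the 4-Approximation for MST Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em MST interdiction}, we delete edges of a weighted multigraph, paying a cost for each
and staying within a budget, to make the minimum spanning tree of the remaining graph as
heavy as possible. Linhares and Swamy~\cite{LS17} obtained a $4$-approximation by reducing
the rounding of a Lagrangian solution to the tree knapsack problem, whose LP they round
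iteratively.

We give a short proof of their theorem. Our rounding places the vertices on a circle and
cuts around those that fall in a random arc. Its analysis is one application of linearity
of expectation, and trying all arcs makes it deterministic. Apart from Kruskal's algorithm,
the only subroutines are minimum cut and submodular-function minimization. We also show
that the gap of the Lagrangian bound, known to lie between $3$ and $4$, is exactly $4$.
\end{abstract}

\section{Introduction}
An interdiction problem asks how much damage an attacker with limited resources can do to
the optimum of an optimization problem. One of the oldest examples is
{\em minimum-spanning-tree (MST) interdiction}~\cite{LC93,FS99,Z15}. The input is a
multigraph $G=(V,E)$ in which each edge has a weight $w_e\geq 0$ and a cost $c_e\geq 0$,
together with a budget $B\geq 0$. A set $R\subseteq E$ is {\em feasible} if its total cost
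is at most $B$. We seek a feasible set maximizing $\val(R)$, the weight of an MST of
$G-R$, and we write $\OPT$ for the maximum.

\paragraph{Our results.}
We give a new, self-contained proof of the main theorem of Linhares and Swamy~\cite{LS17}:
MST interdiction has a deterministic polynomial-time $4$-approximation
(Theorem~\ref{main}). As in~\cite{LS17}, weights and costs are arbitrary, and the guarantee
holds relative to the Lagrangian upper bound $\UB$. The $8$-approximation for metric-TSP
interdiction follows as before (Section~\ref{tsp}).

We also observe that $\UB/\OPT$ can be arbitrarily close to $4$ (Theorem~\ref{gap}), which
improves the lower bound of $3$ in~\cite{LS17}. Hence no analysis relative to $\UB$ can
give a better constant.

\paragraph{Our techniques.}
We keep the outline of Zenklusen~\cite{Z15} and~\cite{LS17}. The weight of an MST is
obtained by counting, for each threshold $t$, the components formed by the edges of weight
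at most $t$. Lagrangian relaxation yields sets $R_1\subset R_2$, one within the budget and
one over it. The difficulty is to choose an affordable part of $R_2\sm R_1$ that creates
its fair share of components {\em at all thresholds simultaneously}.

In~\cite{LS17}, this is done by encoding the components in a tree-knapsack instance,
analyzing the extreme points of its LP, rounding by induction on the depth, refining the
rounding guarantee twice, and translating back to the graph. We replace all of these steps
by one observation. The vertices can be arranged on a circle so that every component left
by $R_2$, at every threshold, is an arc. A random arc covering a $\theta$-fraction of the
circle contains, in expectation, at least $\theta m-1$ of any $m$ disjoint arcs. So the
same random arc works for all thresholds, and we never have to relate one threshold to
another.

\paragraph{Related work.}
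MST interdiction is NP-hard~\cite{LC93}. Frederickson and Solis-Oba~\cite{FS99} gave a
logarithmic approximation, and Zenklusen~\cite{Z15} gave the first constant factor, $14$.
The material in Section~\ref{prelim}, and the use of a single cut to offset an additive
rounding loss, come from~\cite{Z15} in the form given in~\cite{LS17}. Two further ideas in
Lemma~\ref{round} are from~\cite[Section 4.1]{LS17}: retaining $R_1$ in the solution, and
setting aside one piece of each component left by $R_1$.

Recently, Luo, Wang, Wang, and Yu~\cite{LWWY26} obtained a $(2+\epsilon)$-approximation,
with running time $N^{O(1/\epsilon)}$ on inputs of size $N$. They combine cut enumeration
with an additive rounding bound~\cite[Lemma 2.4]{LWWY26}, for which they use the
tree-knapsack rounding of~\cite{LS17}. That bound and one minimum cut already give the
factor $4$, and our inequality~\eqref{additive} is essentially the same bound. Our
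contribution is its proof by a random arc; we do not improve their ratio.

Laying out items by length and choosing a random offset is an old device, familiar from
systematic sampling~\cite{M49}, and depth-first orders appear in dynamic programs for tree
knapsack~\cite{JN83}. To find $R_1$ and $R_2$, we use the chord method of Eisner and
Severance~\cite{ES76} and the classical nesting property of principal
partitions~\cite{F09}.

\section{Preliminaries}\label{prelim}
All data are rational, $n:=|V|\geq 2$, and loops are discarded. We write
$c(R):=\sum_{e\in R}c_e$, and likewise for other vectors. Deleting an edge never lowers
$\val$, so we delete all zero-cost edges at the outset and assume $c_e>0$. If a minimum-cost
cut of $G$ is feasible, it has value $\infty$ and we return it. We therefore assume that
every cut of $G$ costs more than $B$; in particular, $c(E)>B$.

For $t\geq 0$, let $G_t:=(V,\{e: w_e\leq t\})$, and let $\sigma_t(R)$ be the number of
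components of $G_t-R$. Let $W$ be the least edge weight such that every cut of $G_W$ costs
more than $B$; it can be found by minimum-cut computations. For all $R\subseteq E$, define
\[
f(R):=\int_0^W\bigl(\sigma_t(R)-1\bigr)\,dt .
\]
The integrand changes only at edge weights, so $f$ can be evaluated in polynomial time.

\begin{claim}\label{basic}
(i) We can efficiently find a feasible set $R_0$ with $\val(R_0)\geq W$.
(ii) Every feasible set $R$ has $\val(R)=f(R)$.
\end{claim}

\begin{proof}
(i) Let $R_0$ be a minimum-cost cut of $(V,\{e:w_e<W\})$. It is feasible by the minimality
of $W$, and every spanning tree of $G-R_0$ contains an edge of weight at least $W$.

(ii) Kruskal's algorithm on $G-R$ picks exactly $\sigma_t(R)-1$ edges of weight more than
$t$. Hence $\val(R)=\int_0^\infty(\sigma_t(R)-1)\,dt$. Since $R$ is feasible, the integrand
vanishes for $t\geq W$.
\end{proof}

For $\lambda\geq 0$, put $f_\lambda(R):=f(R)-\lambda c(R)$, and call a set
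{\em $\lambda$-optimal} if it maximizes $f_\lambda$ over all subsets of $E$. The Lagrangian
bound is
\[
\UB:=\min_{\lambda\geq 0}\Bigl(\lambda B+\max_{R\subseteq E}f_\lambda(R)\Bigr),
\]
and Claim~\ref{basic}(ii) gives $\OPT\leq\UB$.

The number $\sigma_t(R)$ is $n$ minus the rank of the edges of $G_t-R$ in the graphic
matroid. So $f$ is nondecreasing and {\em supermodular}:
$f(X)+f(Y)\leq f(X\cap Y)+f(X\cup Y)$. A submodular function given by an evaluation oracle
can be minimized in strongly polynomial time~\cite{IFF01,S00}. Applied to $-f_\lambda$,
this finds a $\lambda$-optimal set. At most $|E|$ such calls yield the following known
result, which we prove in Appendix~\ref{app}.

\begin{theorem}[cf.~\cite{Z15,LS17}]\label{pair}
In polynomial time, we can find $\lambda\geq 0$ and $\lambda$-optimal sets
$R_1\subset R_2$ with $c(R_1)\leq B<c(R_2)$.
\end{theorem}

\section{The random arc}\label{arcsec}
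Suppose that $V$ is linearly ordered. An {\em interval} is a set of consecutive vertices. A
{\em cyclic interval} may also wrap around from the last vertex to the first, or be empty.

\begin{lemma}\label{arc}
Let $d\in\mathbb{R}_{\geq 0}^V$ and $0\leq\theta<1$, with $d(V)>0$. There is a random cyclic
interval $S$ such that $d(S)\leq\theta\,d(V)$ always holds, and for all pairwise disjoint
intervals $K_1,\ldots,K_m$,
\[
\Ex\,\bigl|\{j:K_j\subseteq S\}\bigr|\ \geq\ \theta m-1 .
\]
\end{lemma}

\begin{proof}
Scale $d$ so that $d(V)=1$. Going around a circle of length $1$, give each vertex $v$ in
turn a closed arc of length $d_v$. Choose a closed arc $J$ of length $\theta$ uniformly at
random, and let $S$ be the set of vertices whose arcs lie inside $J$. Then $S$ is a cyclic
interval and $d(S)\leq\theta$. The vertices of $K_j$ together occupy an arc of length
$d(K_j)$, which lies inside $J$ with probability $\max\{0,\theta-d(K_j)\}$. The expectation
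is thus at least $\sum_j\bigl(\theta-d(K_j)\bigr)\geq\theta m-1$.
\end{proof}

\section{MST interdiction}\label{mst}

\begin{theorem}\label{main}
A deterministic polynomial-time algorithm finds a feasible set of value at least
$\UB/4\geq\OPT/4$.
\end{theorem}

The next lemma says that, up to an additive loss of $W$, we can spend the budget left over
by $R_1$ at half the rate of return offered by $R_2\sm R_1$.

\begin{lemma}\label{round}
Given $R_1\subset R_2\subseteq E$ with $c(R_1)\leq B<c(R_2)$, we can find in polynomial time
a feasible set $R$ with
\[
f(R)\ \geq\ f(R_1)+\theta\bigl(f(R_2)-f(R_1)\bigr)-W,
\qquad\text{where }\ \theta:=\frac{B-c(R_1)}{2\,c(R_2\sm R_1)} .
\]
\end{lemma}

\begin{proof}
Run Kruskal's algorithm on $G-R_2$, storing each component as a list and concatenating two
lists whenever their components merge. At the end, concatenate the lists that remain. In the
resulting order of $V$, every component of every graph $G_t-R_2$ is an interval.

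Let $d_v$ be the total cost of the edges of $R_2\sm R_1$ incident to $v$, so that
$d(V)=2\,c(R_2\sm R_1)$. For $S\subseteq V$, define
\[
R_S:=R_1\cup\{e\in R_2\sm R_1: e\text{ has an endpoint in }S\}.
\]
Draw $S$ as in Lemma~\ref{arc}; note that $0\leq\theta<1/2$. The set $R_S$ is always
feasible, because $c(R_S)\leq c(R_1)+d(S)\leq c(R_1)+\theta\,d(V)=B$.

Fix $t$. Each component of $G_t-R_1$ is a union of components of $G_t-R_2$; choose one of
these, independently of $S$, as its {\em anchor}. Let $K_1,\ldots,K_m$ be the components of
$G_t-R_2$ that are not anchors, so $m=\sigma_t(R_2)-\sigma_t(R_1)$. Since
$R_1\subseteq R_S\subseteq R_2$, the anchors lie in $\sigma_t(R_1)$ distinct components of
$G_t-R_S$. Each $K_j\subseteq S$ is one more component: an edge of $G_t$ leaving $K_j$
belongs to $R_2$ and has an endpoint in $S$, so it belongs to $R_S$. Lemma~\ref{arc} now
gives
\[
\Ex\,\sigma_t(R_S)\ \geq\ \sigma_t(R_1)+\theta\bigl(\sigma_t(R_2)-\sigma_t(R_1)\bigr)-1 .
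\]
Integrating over $t\in[0,W]$ shows that $R_S$ meets the claimed bound in expectation. So it
suffices to try all $O(n^2)$ cyclic intervals $S$ and keep the best feasible $R_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Obtain $R_0$ from Claim~\ref{basic}, $(\lambda,R_1,R_2)$ from Theorem~\ref{pair}, and $R$
from Lemma~\ref{round}. We return the better of $R_0$ and $R$.

Both $R_1$ and $R_2$ are $\lambda$-optimal, so $f(R_2)-f(R_1)=\lambda\,c(R_2\sm R_1)$ and
$\UB\leq f(R_1)+\lambda\bigl(B-c(R_1)\bigr)$. As $f(R_1)\geq 0$, Lemma~\ref{round} gives
\begin{equation}\label{additive}
\val(R)=f(R)\ \geq\ f(R_1)+\frac{\lambda}{2}\bigl(B-c(R_1)\bigr)-W\ \geq\ \frac{\UB}{2}-W .
\end{equation}
Therefore $\UB\leq 2\,\val(R)+2\,\val(R_0)\leq 4\max\{\val(R),\val(R_0)\}$.
\end{proof}

\subsection{A matching lower bound relative to \boldmath$\UB$}

\begin{theorem}\label{gap}
For every $n\geq 3$, some instance on $n$ vertices has $\OPT=1$ and $\UB\geq 4-8/n$.
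\end{theorem}

\begin{proof}
Let $B=2n-4$. Take the edge set $Q$ of a complete graph, with weights $0$ and costs $1$, and
add a spanning tree of new edges, with weights $1$ and costs $B+1$. Isolating one vertex in
$(V,Q)$ costs $n-1\leq B$, so $W=1$. Splitting $(V,Q)$ into three parts of sizes
$p,q,r\geq 1$ costs
\[
pq+qr+rp\ \geq\ (p+q-1)+(q+r-1)+(r+p-1)\ =\ 2n-3\ >\ B .
\]
Hence $\OPT=1$. We have $f(\emptyset)=0$ and $f(Q)=n-1$. With $b:=B/\binom n2\in[0,1]$,
every $\lambda\geq 0$ satisfies
\[
\lambda B+\max_R f_\lambda(R)\ \geq\ \lambda B+b f_\lambda(Q)+(1-b)f_\lambda(\emptyset)
\ =\ b(n-1)\ =\ 4-\frac 8n . \qedhere
\]
\end{proof}

\section{Extension to metric-TSP interdiction}\label{tsp}
In {\em metric-TSP interdiction}, the quantity to be maximized over feasible sets $R$ is the
least weight of a closed walk through all vertices of $G-R$. Such a walk contains a spanning
tree, and doubling an MST produces such a walk. The objective thus lies between $\val(R)$
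and $2\,\val(R)$, as observed in~\cite{Z15}, and Theorem~\ref{main} implies the following.

\begin{theorem}[\cite{LS17}]
Metric-TSP interdiction can be approximated within a factor of $8$ in polynomial time.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{pair}}\label{app}
Optimal sets are nested: if $X$ is $\lambda$-optimal, $Y$ is $\mu$-optimal, and
$\lambda>\mu$, then $X\subseteq Y$. Indeed, the optimality of $X$, supermodularity, and the
optimality of $Y$ give, in this order,
\[
\lambda\,c(X\sm Y)\ \leq\ f(X)-f(X\cap Y)\ \leq\ f(X\cup Y)-f(Y)\ \leq\ \mu\,c(X\sm Y),
\]
and all costs are positive.

We maintain sets $R_1\subset R_2$ with $c(R_1)\leq B<c(R_2)$, where each $R_i$ is
$\lambda_i$-optimal for some $\lambda_i\geq 0$. We start from $R_1=\emptyset$, which is
optimal for all large multipliers, and $R_2=E$, which is $0$-optimal. In each step, let
\[
\lambda:=\frac{f(R_2)-f(R_1)}{c(R_2)-c(R_1)},
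\]
so that $f_\lambda(R_1)=f_\lambda(R_2)$. Comparing $R_1$ with $R_2$ at $\lambda_1$ and at
$\lambda_2$ shows that $\lambda_2\leq\lambda\leq\lambda_1$.

Compute a $\lambda$-optimal set $X$. If $f_\lambda(X)=f_\lambda(R_1)$, then $R_1$ and $R_2$
are both $\lambda$-optimal and we stop. Otherwise neither is, so
$\lambda_2<\lambda<\lambda_1$, and nesting gives $R_1\subsetneq X\subsetneq R_2$. Replace
$R_1$ by $X$ if $c(X)\leq B$, and replace $R_2$ by $X$ if not. This preserves the invariant
and shrinks $R_2\sm R_1$, so there are at most $|E|$ steps. \hfill\qed

\end{document}
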